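\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\cov}{cov}

\title{Fully dynamic influence maximization in subpolynomial time\\ on acyclic and subcritical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully dynamic influence maximization, users and links are inserted and deleted, and one must keep $k$ seeds of nearly maximum influence. Peng (NeurIPS 2021) showed that under SETH every constant approximation needs $n^{1-o(1)}$ time per update, already for one seed in an acyclic network. His bound covers the Independent Cascade (IC) model, and the Linear Threshold (LT) model when only prescribed nodes may be seeded.

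We show that this barrier disappears in the standard LT model, where any node may be seeded. On acyclic networks of arbitrary depth, degrees and weights, we maintain a $(1-1/e-\eps)$-approximation in $n^{o(1)}$ amortized time whenever $k/\eps=n^{o(1)}$. The main tool is a dynamic vertex sparsifier for random walks with congestion $1+o(1)$, which preserves a nearly most influential node without knowing in advance which node that is. We also find a computational phase transition for the IC model. If the incoming probabilities of each node sum to at most $1-\gamma$, the same ratio is achievable in polylogarithmic time, on every directed graph, for every $k$ and in both models. If the sums may reach $1+\gamma$, the IC model needs $n^{1-o(1)}$ time under SETH.
\end{abstract}

\section{Introduction}

Influence maximization (IM) asks for $k$ nodes of a social network that trigger the largest expected cascade \cite{kkt}. On a fixed network, a $(1-1/e-\eps)$-approximation takes nearly linear time \cite{borgs,seddighin,zhang}. Real networks both gain and lose links, so one would like to keep this guarantee at a small cost per change.

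Peng \cite{peng} formalized this task as dynamic influence maximization (DIM). For networks that only grow, he obtained amortized time $k\cdot\poly(\log n,\eps^{-1})$. With deletions, he proved under the Strong Exponential Time Hypothesis (SETH) that even a $2^{-(\log n)^{1-o(1)}}$-approximation takes $n^{1-o(1)}$ time per update. His hard instances are acyclic and have $k=1$. In the LT model they use one further assumption: the seed must belong to a prescribed set. He asked which mild assumptions make the fully dynamic problem tractable. We study the strong form of this question: \emph{when can the offline approximation ratio be maintained, under both insertions and deletions, in subpolynomial time?}

\vspace{2mm}
{\noindent\bf Our contribution \ \ }
Our main result (Theorem~\ref{thm:main}) is a fully dynamic $(1-1/e-\eps)$-approximation for the LT model on acyclic networks. Its amortized update time is
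\[
\exp\Big(O\big(\log^{2/3}n\cdot\log^{1/3}(k\eps^{-1}\log n)\big)\Big).
\]
For $k=1$ the ratio is $1-\eps$. Thus, in the setting of Peng's LT lower bound, allowing every node to be a seed lowers the complexity from $n^{1-o(1)}$ to $n^{o(1)}$. It also separates the two classical diffusion models, because his IC bound does not restrict the seeds. A cascade in our setting may last $\Omega(n)$ rounds, and a single update may change the influence of $\Omega(n)$ nodes by a constant fraction of the optimum.

Two simpler results complement this theorem. On arbitrary directed networks whose incoming weights sum to at most $1-\gamma$, both models admit amortized time $O(\eps^{-3}\gamma^{-2}\log^4n)$ for every $k$ (Theorem~\ref{thm:sub}). In the IC model, sums of $1+\gamma$ already give the SETH barrier (Theorem~\ref{thm:hard}).

We do not settle the LT model in full. When incoming weights may sum to exactly one, our subpolynomial bound needs both acyclicity and $k=n^{o(1)}$.

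\vspace{2mm}
{\noindent\bf Related work \ \ }
Kempe et al.~\cite{kkt} introduced the IM problem for these models and analyzed the greedy algorithm. Borgs et al.~\cite{borgs} introduced reverse sampling, and Seddighin \cite{seddighin} and Zhang \cite{zhang} recently removed the factor $k$ from its running time. Acyclic LT networks underlie the heuristic of Chen et al.~\cite{cyz}, and IM on them is APX-hard \cite{liutao}.

Ohsaka et al.~\cite{ohsaka} and Yang et al.~\cite{yang} repair reverse samples after each update, which can take $\Omega(n)$ time. Theorem~\ref{thm:sub} combines this kind of repair with batching. For general submodular functions, a $(1/2-\eps)$-approximation can be maintained with polylogarithmically many queries \cite{lattanzi}, and beating $1/2$ takes polynomially many \cite{chenpeng}. Those results keep the objective fixed, whereas a network update changes it. To our knowledge, no earlier fully dynamic algorithm has a constant ratio and sublinear update time on either of our two classes.

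We borrow from Durfee et al.~\cite{dggp} the idea of storing random walks to a terminal set, keeping them short with random terminals, and cutting them when an updated vertex becomes a terminal. Hierarchies of dynamic vertex sparsifiers appear in \cite{cghps}, and congestion control for distance sparsifiers in \cite{kmp}. Recent work \cite{psyz} obtains low congestion on expanders and on a class of directed graphs where short walks suffice. Here the walks are long, and the algorithm itself must enforce low congestion. Our use of separate samples for control and for estimation follows \cite{peng}.

\section{Preliminary}

{\noindent\bf Diffusion models \ \ }
Each directed edge $(u,v)$ has a weight $w_{u,v}\in[0,1]$. The \emph{in-weight} of $v$ is $\sum_uw_{u,v}$. In the IC model, each edge is live independently with probability equal to its weight. In the LT model, in-weights are at most one. Each node $v$ independently selects at most one live incoming edge, and selects $(u,v)$ with probability $w_{u,v}$.

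The spread $\sigma(S)$ is the expected number of nodes reachable from $S$ along live edges. It is monotone and submodular \cite{kkt}. Let $\OPT=\max_{|S|\le k}\sigma(S)$. The \emph{reverse reachable (RR) set} of a node consists of the nodes that reach it along live edges.

\vspace{2mm}
{\noindent\bf Dynamics of network \ \ }
An update inserts, deletes or reweights an edge, or inserts or deletes an isolated node. Its \emph{updated node} is the head of that edge, or that node. The network starts empty, first receives $k$ nodes, and afterwards has between $k$ and $n$ nodes. The sequence has length $\poly(n)$ and is fixed in advance, but is revealed online. We assume unit-cost arithmetic, and that $\eps\ge1/n$ is below a small constant. \emph{High probability} means probability $1-n^{-c}$ for any desired constant $c$.

\vspace{2mm}
{\noindent\bf Walk systems \ \ }
A \emph{walk system} $H=(U,P,\rho)$ consists of a vertex set $U$, a substochastic matrix $P$ with acyclic support, and masses $\rho\ge0$. Walks of total mass $\rho(v)$ start at each $v$ and move according to $P$. With the leftover probability, a walk moves to a final state $\bot$. For $S\subseteq U$, define:
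\begin{itemize}
\item $\sigma(S)$, the mass of walks that visit $S$;
\item the \emph{flow} $f_S(v)$, the mass of walks that visit $v$ with no earlier visit to $S$;
\item $y_S(v)$, the probability that a walk from $v$ avoids $S$, so $y_S=0$ on $S$ and $y_S(\bot)=1$.
\end{itemize}
By the Markov property, the marginal gain of $v$ is
\[
g_S(v):=\sigma(S\cup\{v\})-\sigma(S)=f_S(v)\,y_S(v).
\]
In an acyclic LT network, the RR set of a node is the trace of a walk with $P(v,u)=w_{u,v}$. Give mass one to present nodes, and keep deleted nodes as isolated vertices of mass zero. This defines a walk system $H_0$ whose function $\sigma$ is the influence spread. All its flows are at most $\OPT$.

\section{Fully dynamic influence maximization on an acyclic network}
\label{sec:main}

\begin{theorem}\label{thm:main}
Consider the LT model on a fully dynamic network that is acyclic at all times. For every integer $1\le h\le\log n$, there is a randomized algorithm that, with high probability, maintains a $(1-1/e-\eps)$-approximate seed set at all times, in amortized time
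\[
n^{O(1/h)}\cdot(k\eps^{-1}\log n)^{O(h^2)}.
\]
For $k=1$ the ratio is $1-\eps$. The topological order may change over time.
\end{theorem}

Taking $h=\lceil(\log n/\log(k\eps^{-1}\log n))^{1/3}\rceil$ gives the bound in the introduction.

\vspace{2mm}
{\noindent\bf Technique overview \ \ }
An RR set may have linear size, so we cannot afford to rewrite even one per update. Instead we compress the walk system onto a set of terminals, and repeat this $h$ times until few vertices remain. There are three difficulties.

First, compression may discard the best seed. Suppose that we release one unit of walk from each terminal, and that every other vertex receives at most $1+o(1)$ units before the walks reach another terminal. If the original sources are included in this count, we get a maximum principle: wherever there is a large flow, some terminal carries almost as much. The same condition limits how many stored walks an update can affect. We maintain it by sending probes from updated vertices and making overloaded vertices terminals. Such a vertex has already forwarded a full unit of load, so it needs no probes of its own, and there is no chain reaction.

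Second, the sources may overload too many vertices. We then stop compressing. We show that most of these vertices remain good seeds for a long time, so a random one can be used.

Third, greedy needs the largest product $f_S(v)y_S(v)$, and the maximum principle controls only the first factor. A terminal that feeds $v$ is a poor substitute for $v$ only if $y_S$ rises along the way. Since $y_S$ is a bounded martingale, each walk contains few substantial rises. We descend through the hierarchy only at those places.

\vspace{2mm}
{\noindent\bf Parameters \ \ }
Let $N=\poly(n)$ bound the number of updates. We guess $N$ by doubling, and rebuild everything when the guess changes. For a large constant $C$, put
\[
\Lambda=\lceil Ckh^2\eps^{-1}\log n\rceil,\quad \eta=1/\Lambda,\quad K_i=\Lambda^{6i},\quad D=\Lambda^{14h},\quad b=\lceil N^{1/h}\rceil,\quad m_i=b^{h-i}.
\]
Each probabilistic estimate in this section fails with probability $O(e^{-\Lambda})$. We apply these estimates to at most $n^{O(k)}\Lambda^{O(h^2)}$ choices of times, seed sets, vertices and walks. So with high probability they all hold together, and we omit the qualification from the lemmas. The proofs are in Appendices~\ref{app:sparsifier} and~\ref{app:greedy}.

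\subsection{A vertex sparsifier with congestion close to one}
\label{sec:sparsifier}

Fix a threshold $\tau>0$ and a level $i\in\{1,\dots,h\}$, and write $K=K_i$. The level receives a changing walk system $H_{i-1}=(U,P,\rho)$. Changes arrive in \emph{batches}. A batch is a set $W$ that contains every vertex that is new or whose mass or outgoing edges changed. The level maintains terminals $T\subseteq U$ and a walk system $H_i$ on $T$. A \emph{stopped walk} runs until its first visit to $T\cup\{\bot\}$ after time zero.

\begin{definition}[Load]
For $a\in T$ and $v\notin T$, let $\lambda(a,v)$ be the probability that a stopped walk from $a$ visits $v$. The load of $v$ is $L(v)=f_T(v)/\tau+\sum_{a\in T}\lambda(a,v)$.
\end{definition}

For $S\subseteq T$ and $v\notin T$, splitting each walk at its last terminal before $v$ gives
\begin{equation}\label{eq:last}
f_S(v)=f_T(v)+\sum_{a\in T\setminus S}\lambda(a,v)f_S(a).
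\end{equation}

{\noindent\bf The compressed system \ \ }
For every terminal $a$ we store $K$ stopped walks from $a$. Each becomes an edge of $H_i$ from $a$ to the end of the walk, taken with probability $1/K$. Parallel edges and edges to $\bot$ are kept as separate objects.

For every nonterminal $z$ we store a Poisson number, with mean $K\rho(z)/\tau$, of stopped walks from $z$. We call these \emph{tokens}. The mass of a terminal $a$ in $H_i$ is $\rho(a)$ plus $\tau/K$ times the number of tokens that end at $a$. Every nonterminal keeps a list of the stored walks and tokens that visit it.

Algorithms~\ref{alg:build}--\ref{alg:update} describe the level. Probes are used only to choose terminals and are then discarded.

\begin{algorithm}[ht]
\caption{\textsc{Build}}\label{alg:build}
\begin{algorithmic}[1]
\State $A\gets\emptyset$.
\For{$v\in U$ in topological order}
\State $\inn(v)\gets\rho(v)/\tau+\sum_u\out(u)P(u,v)$.
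\State If $\inn(v)>1+\eta$, add $v$ to $A$ and set $\out(v)\gets1$. Otherwise set $\out(v)\gets\inn(v)$.
\EndFor
\State If $|A|>D^{h+2}m_i$, declare the level \emph{blocked} and stop.
\State $T\gets A$, and $c(v)\gets K\inn(v)$ for all $v\notin A$.
\State Draw $m_i$ independent uniform vertices of $U$, called \emph{marks}. Run \textsc{Grow} on the set of marks.
\State Draw the stored walks and the tokens.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Grow}$(W)$}\label{alg:grow}
\begin{algorithmic}[1]
\State $T\gets T\cup W$.
\For{each $a\in W$, $K$ times}
\State Draw a stopped walk from $a$, called a \emph{probe}.
\For{each nonterminal $v$ on the probe}
\State $c(v)\gets c(v)+1$.
\If{$c(v)\ge(1+\eta)K$}
\State Toss a coin. The $j$-th coin at $v$ since \textsc{Build} has bias $\min\{1,2^{j-1}/N\}$.
\State On success, \emph{promote} $v$ by adding it to $T$.
\EndIf
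\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Update}$(W)$}\label{alg:update}
\begin{algorithmic}[1]
\State If the level is blocked, stop. Otherwise run \textsc{Grow}$(W)$.
\State Discard the stored walks that start in $W$ and the tokens that start at new terminals.
\State Cut every remaining stored walk or token at its first new terminal, if it has one.
\State Draw $K$ fresh stored walks from each vertex of $W$ and from each other new terminal.
\State Send the new or changed vertices of $H_i$ to level $i+1$ as a batch.
\end{algorithmic}
\end{algorithm}

The first lemma is the invariant on which the rest depends.

\begin{lemma}\label{lem:load}
At an unblocked level, after every \textsc{Build} and \textsc{Update}, each nonterminal has load at most $1+3\eta$.
\end{lemma}

{\noindent\bf Bounds on the number of changes \ \ }
The doubling coins prevent one probe from promoting a long run of vertices.

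\begin{lemma}\label{lem:recourse}
A probe promotes at most $10\Lambda$ vertices. A batch $W$ produces an outgoing batch of size at most $D|W|$. Every probe, token and stored walk has length $O(1+\Lambda|U|/m_i)$.
\end{lemma}

{\noindent\bf Approximation guarantee \ \ }
A superscript $i$ denotes a quantity computed in $H_i$. The sampling error does not grow with the number of terminals that a walk visits.

\begin{lemma}\label{lem:accuracy}
Let $S\subseteq T$ be independent of the stored walks and tokens of level $i$. For all $v\in T$ we have $|y^i_S(v)-y^{i-1}_S(v)|\le\eta^2$. If $F$ is an upper bound on $\tau$ and on all flows $f_S^{i-1}$, then also $|f^i_S(v)-f^{i-1}_S(v)|\le\eta^2F$.
\end{lemma}

A blocked level gives no compressed system, but it supplies seeds directly.

\begin{lemma}\label{lem:blocked}
Let $A$ be the set from the last \textsc{Build} of level $i$, and let $X$ be the union of the batches received since then. Suppose that $\sigma^{i-1}(S)\le\Gamma\tau$ in the current system. Then all but at most $(3|X|+4\Gamma)/\eta^2$ vertices $v\in A$ satisfy $g_S^{i-1}(v)\ge(1-3\eta)\tau$.
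\end{lemma}

\subsection{Running greedy on the hierarchy}
\label{sec:greedy}

For each threshold $\tau=(1+\eta)^j/2\le4n$, with $j\ge0$, we maintain levels $1,\dots,h$ on top of $H_0$. Levels above a blocked level are absent. A network update sends its updated node to level $1$. When the total size of the batches sent to level $i$ since its last \textsc{Build} reaches $m_i$, we build level $i$ and the levels above it anew instead of updating them. This rule also applies to blocked levels.

To \emph{expose} a set of at most $k$ vertices, we send it to level $1$ as a batch, with rebuilding disabled. Its vertices become terminals at every unblocked level. We undo these changes after use.

\begin{lemma}\label{lem:time}
Each $H_i$ has at most $2D^{h+2}m_i$ vertices, also during an exposure. A network update takes amortized time $b^{O(1)}D^{O(h)}$, and an exposure takes time $b^{O(1)}D^{O(h)}$.
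\end{lemma}

We keep two independent copies of this family of hierarchies. The first answers \textsc{Eval}$(S,u)$ for $|S|<k$. It takes the smallest threshold with no blocked level, exposes $S\cup\{u\}$, and computes the quantities $f^h_S(u)$ and $y^h_S(u)$ by dynamic programming on $H_h$. Call them $\hat f(u)$ and $\hat y(u)$, and put $\hat g(u)=\hat f(u)\hat y(u)$ and $\hat y(\bot)=1$. From now on let
\[
F=4\OPT,\qquad \delta=h\eta^2.
\]
The algorithm does not need to know $F$.

\begin{lemma}\label{lem:eval}
Some threshold $\tau\le F$ has no blocked level. The estimates satisfy $|\hat y(u)-y^0_S(u)|\le\delta$ and $|\hat g(u)-g^0_S(u)|\le2\delta F$.
\end{lemma}

The second copy generates candidates for the next seed (Algorithm~\ref{alg:search}). Recall that an edge of $H_i$ is a stored walk in $H_{i-1}$.

\begin{algorithm}[ht]
\caption{\textsc{Search}$(S)$}\label{alg:search}
\begin{algorithmic}[1]
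\For{each threshold $\tau$}
\State Expose $S$.
\If{some level is blocked}
\State List $2\Lambda$ independent uniform vertices of its set $A$.
\Else
\State List all vertices of $H_h$, and \textsc{Examine} every edge of $H_h$.
\EndIf
\State Undo the exposure.
\EndFor
\State \Return the listed vertex with the largest $\hat g$.
\Statex
\Procedure{Examine}{edge $e=(a,a')$ of $H_i$}
\If{$\hat y(a')\ge\hat y(a)+\eta$}
\State \emph{Open} $e$: list the vertices on its stored walk and, if $i\ge2$, \textsc{Examine} the edges of that walk.
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
For $|S|<k$, \textsc{Search}$(S)$ takes time $b^{O(1)}D^{O(h)}$ and returns a vertex $u$ with
\[
g^0_S(u)\ge\max_v g^0_S(v)-\eps\OPT/k.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After each update, start from $S=\emptyset$ and add the output of \textsc{Search}$(S)$ to $S$, $k$ times. Deleted nodes have gain zero and are dropped from the answer.

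The set $S$ depends on the samples. However, all exposures are undone. For a fixed time and fixed arguments $(S,u)$, the hierarchy therefore processes a sequence that is fixed in advance. Our union bound ranges over all such arguments, so it covers those that greedy uses.

By submodularity and Lemma~\ref{lem:search}, each step gains at least $((1-\eps)\OPT-\sigma(S))/k$. After $k$ steps,
\[
\sigma(S)\ge\big(1-(1-1/k)^k\big)(1-\eps)\OPT.
\]
This gives both ratios. The amortized time is $b^{O(1)}D^{O(h)}=n^{O(1/h)}\Lambda^{O(h^2)}$.
\end{proof}

\section{A phase transition on general networks}
\label{sec:phase}

We now allow cycles and any budget. If in-weights are bounded away from one, RR sets are small. An update can still affect about $k$ times polylogarithmically many sampled sets. However, $k$ updates together affect no more than that, up to a constant factor, because their updated nodes form a feasible seed set. This lets us process updates in groups.

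\begin{theorem}\label{thm:sub}
Consider the IC or LT model on a fully dynamic directed network whose in-weights are always at most $1-\gamma$. For every $k$, there is a randomized algorithm that, with high probability, maintains a $(1-1/e-\eps)$-approximate seed set at all times, in amortized time $O(\eps^{-3}\gamma^{-2}\log^4n)$.
\end{theorem}

For the IC model the constant one cannot be raised. The proof adapts Peng's reduction by replacing each node of large in-degree with a path.

\begin{theorem}\label{thm:hard}
Fix constants $\gamma,\alpha,\beta\in(0,1)$, and assume SETH for randomized algorithms. No fully dynamic algorithm for the IC model achieves ratio $\alpha$ in amortized time $O(n^{1-\beta})$, even for $k=1$ on acyclic networks with in-weights at most $1+\gamma$.
\end{theorem}

Both proofs are in Appendix~\ref{app:phase}.

\section{Discussion}

The offline approximation ratio can be maintained under deletions in two broad settings: acyclic LT networks with $k=n^{o(1)}$, and subcritical networks in either model. We leave three questions.
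(1) Does Theorem~\ref{thm:main} extend to networks with cycles? There a reverse walk stops when it meets its own past, which the compressed system does not record.
(2) Can the dependence on $k$ in Theorem~\ref{thm:main} be removed?
(3) What is the complexity of the IC model when in-weights equal one, as in the weighted cascade model?

\begin{thebibliography}{99}
\bibitem{aagps} A. Abboud, R. Addanki, F. Grandoni, D. Panigrahi, and B. Saha. Dynamic set cover: improved algorithms and lower bounds. STOC 2019.
\bibitem{arw} A. Abboud, A. Rubinstein, and R. Williams. Distributed PCP theorems for hardness of approximation in P. FOCS 2017.
\bibitem{borgs} C. Borgs, M. Brautbar, J. Chayes, and B. Lucier. Maximizing social influence in nearly optimal time. SODA 2014.
\bibitem{cghps} Li Chen, G. Goranci, M. Henzinger, R. Peng, and T. Saranurak. Fast dynamic cuts, distances and effective resistances via vertex sparsifiers. FOCS 2020.
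\bibitem{lijie} Lijie Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. CCC 2018.
\bibitem{cyz} W. Chen, Y. Yuan, and L. Zhang. Scalable influence maximization in social networks under the linear threshold model. ICDM 2010.
\bibitem{chenpeng} X. Chen and B. Peng. On the complexity of dynamic submodular maximization. STOC 2022.
\bibitem{dggp} D. Durfee, Y. Gao, G. Goranci, and R. Peng. Fully dynamic spectral vertex sparsifiers and applications. STOC 2019.
\bibitem{freedman} D. Freedman. On tail probabilities for martingales. Annals of Probability, 1975.
\bibitem{kkt} D. Kempe, J. Kleinberg, and \'E. Tardos. Maximizing the spread of influence through a social network. KDD 2003.
\bibitem{kmp} R. Kyng, S. Meierhans, and M. Probst Gutenberg. A dynamic shortest paths toolbox: low-congestion vertex sparsifiers and their applications. STOC 2024.
\bibitem{lattanzi} S. Lattanzi, S. Mitrovi\'c, A. Norouzi-Fard, J. Tarnawski, and M. Zadimoghaddam. Fully dynamic algorithm for constrained submodular optimization. NeurIPS 2020.
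\bibitem{liutao} P. Liu and B. Tao. Algorithms and complexity of influence maximization on directed acyclic graphs. arXiv:2606.00585, 2026.
\bibitem{ohsaka} N. Ohsaka, T. Akiba, Y. Yoshida, and K. Kawarabayashi. Dynamic influence analysis in evolving networks. PVLDB, 2016.
\bibitem{peng} B. Peng. Dynamic influence maximization. NeurIPS 2021. arXiv:2110.12602.
\bibitem{psyz} R. Peng, S. Sachdeva, J. Yang, and Y. Zhao. Fully dynamic random-walk quantities on undirected expanders and $\kappa$-uniform directed graphs. arXiv:2610.17712, 2026.
\bibitem{seddighin} S. Seddighin. Maximizing social influence in almost linear time. arXiv:2609.36236, 2026.
\bibitem{yang} Y. Yang, Z. Wang, J. Pei, and E. Chen. Tracking influential nodes in dynamic networks. arXiv:1602.04490, 2016.
\bibitem{zhang} Z. Zhang. Budget-independent influence maximization in nearly linear time. arXiv:2609.23604, 2026.
\end{thebibliography}

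\appendix

\section{Probabilistic tools}

\begin{lemma}[Chernoff bound]
Let $Z$ be a sum of independent variables in $[0,1]$, a Poisson sum of such variables, or a sum of independent variables of these two kinds. If $\E Z\le\mu$, then $\Pr[|Z-\E Z|\ge x]\le2\exp(-x^2/(2\mu+x))$.
\end{lemma}

\begin{lemma}[Freedman's inequality \cite{freedman}]
Let $M$ be a martingale with $M_0=0$ and increments of absolute value at most one. The probability that, at some time $j$, we have $|M_j|\ge x$ while the conditional variances so far sum to at most $V$ is at most $2\exp(-x^2/(2V+2x))$.
\end{lemma}

\section{Missing proofs from Section~\ref{sec:sparsifier}}
\label{app:sparsifier}

Throughout, condition on the entire history of the levels below $i$. This fixes the systems $H_{i-1}$, the batches, and the times at which level $i$ is built. We consider the period since the last \textsc{Build}, and use two observations.

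First, every vertex in a batch becomes a terminal. Hence every nonterminal existed at \textsc{Build} and has kept its mass and its outgoing edges.

Second, the terminals depend on the marks, probes and coins, but not on the stored walks or tokens. Conditional on the history of $T$, the stored walks at any fixed time are independent stopped walks of the current system. The tokens are independent of them and have the specified Poisson law. This follows by induction over the batches: a retained walk, once cut at its first new terminal, has taken steps only from unchanged vertices.

\begin{proof}[Proof of Lemma~\ref{lem:load}]
For a probe $j$ and a vertex $v$ that is a nonterminal when the probe is drawn, let $q_j(v)$ be the probability, given the past, that the probe visits $v$. Put $q_j(v)=0$ if $v$ is already a terminal. For a vertex $v\notin A$ that existed at \textsc{Build}, define
\[
Q(v)=\inn(v)+\frac1K\sum_jq_j(v).
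\]
A probe visits $v$ at most once, so $c(v)-KQ(v)$ is a martingale with increments of absolute value at most one. Its conditional variances sum to at most $KQ(v)$.

A vertex tosses at most $\lceil\log_2N\rceil+1$ coins, so $c(v)\le(1+2\eta)K$ at all times. Apply Freedman's inequality up to and including the first time that $Q(v)>2$. Except with probability $e^{-\Omega(\eta^2K)}$, we have $|c(v)-KQ(v)|\le\eta K$ up to that time. By the bound on $c(v)$, that time never occurs. Therefore
\begin{equation}\label{eq:Q}
Q(v)\le1+3\eta\ \text{ for nonterminals},\qquad Q(v)\ge1\ \text{ for promoted vertices}.
\end{equation}

Now fix a current nonterminal $v$. Split $\inn(v)$ and each $q_j(v)$ according to the vertex $u$ that precedes $v$. We bound the contribution of $u$ to $Q(v)$ in terms of the current matrix $P$.
\begin{itemize}
\item If $u\notin T$, it contributes $Q(u)P(u,v)$.
\item If $u$ was ever an argument of \textsc{Grow}, it sent $K$ probes after its last change. It contributes at least $P(u,v)$.
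\item Every other terminal is unchanged. If it belongs to $A$, it contributes $P(u,v)$. If it was promoted, it contributes $Q(u)P(u,v)\ge P(u,v)$.
\end{itemize}
Hence
\[
Q(v)\ge\frac{\rho(v)}\tau+\sum_{u\in T}P(u,v)+\sum_{u\notin T}Q(u)P(u,v).
\]
The loads satisfy this recurrence with equality. Induction in the current topological order gives $L(v)\le Q(v)$, and \eqref{eq:Q} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recourse}]
\emph{Promotions.} Condition on the marks. The starting points of all probes are then fixed. Draw in advance, for each probe, a complete walk to $\bot$, and condition on these walks too. The actual probe is a prefix of its complete walk.

Fix a probe and one of its at most $N$ possible sets $\Pi$ of nonterminals. Let $Z$ be the sum of the biases of all coins tossed at $\Pi$ before this probe. As coins are tossed, the quantity $e^{Z}\cdot\mathbf 1[\text{all these coins failed}]$ is a supermartingale, because $(1-p)e^p\le1$. So the probability that all failed and $Z>\Lambda$ is at most $e^{-\Lambda}$.

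If $\Pi$ is the actual set of nonterminals on the probe, then all these coins failed, and so $Z\le\Lambda$. The next coin at a vertex has bias at most $1/N$ plus twice the sum of its earlier biases. The coins tossed for this probe thus have total bias at most $2\Lambda+1$. By the Chernoff bound, at most $10\Lambda$ succeed.

\emph{Outgoing batch.} The expected number of stored walks and tokens that visit a nonterminal $v$ is $KL(v)\le2K$. By the Chernoff bound, this number is at most $4K$ for every nonterminal. At most $(1+10\Lambda K)|W|$ vertices lie in $W$ or become terminals. Cutting a stored walk changes the edges of its start. Cutting or discarding a token changes the mass of its old end, and otherwise affects only new terminals. The outgoing batch therefore has size at most
\[
(1+4K)(1+10\Lambda K)|W|\le D|W|.
\]

\emph{Length.} Consider the system as it was at \textsc{Build}. A walk from a fixed vertex visits distinct vertices. Over the choice of the marks and the walk, it visits $2\Lambda|U|/m_i$ vertices without meeting a mark with probability at most $e^{-2\Lambda}$. By Markov's inequality, we may assume that the marks make this probability at most $e^{-\Lambda}$ for every starting vertex. After its first step, a stopped walk in any later system continues only from unchanged, unmarked vertices. The same bound therefore applies to it.
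\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:accuracy}]
Condition on $T$ and fix $v\in T$. Let $\phi(a)$ be the probability in $H_{i-1}$ that a walk from $a$ visits $v$ with no earlier visit to $S$. Since $S\cup\{v\}\subseteq T$, for every $a\notin S\cup\{v\}$ the end $a'$ of a stopped walk from $a$ satisfies $\E\phi(a')=\phi(a)$.

Let $\rho^i$ denote the masses in $H_i$, and put $Z=\sum_a\rho^i(a)\phi(a)$. Then $\E Z=f_S^{i-1}(v)\le F$. The random part of $Z$ is a Poisson sum with terms at most $\tau/K\le F/K$. The Chernoff bound gives
\begin{equation}\label{eq:tokens}
|Z-f_S^{i-1}(v)|\le\eta^2F/2.
\end{equation}

Condition on the tokens. Starting from the masses $\rho^i$, process in topological order the vertices of $T\setminus S$ that precede $v$. To process $a$, divide its mass into $K$ equal parts. Reveal its stored walks one at a time, and move one part to the end of each. The mass at $a$ when its turn comes is $f_S^i(a)$. Halt if this mass exceeds $2F$. If the process does not halt, it ends with mass $f^i_S(v)$ at $v$, and all other mass lies where $\phi=0$.

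Let $\alpha=\eta^2/8$. For either choice of sign, put $\psi=\pm\phi-\alpha\phi^2$, and let $\Psi$ be the sum of $\psi$ weighted by the current masses. Moving a part of size $x\le2F/K$ from $a$ to $a'$ changes $\Psi$ by $x\Delta$, where $\Delta=\psi(a')-\psi(a)$. If $V$ is the variance of $\phi(a')$, then
\[
\E\Delta=-\alpha V,\qquad |\Delta|\le2|\phi(a')-\phi(a)|.
\]
Take $\theta=\alpha K/(8F)$, so that $\theta x\le\alpha/4$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\E e^{\theta x\Delta}\le1-\theta x\alpha V+4\theta^2x^2V\le1.
\]
Thus $e^{\theta\Psi}$ is a supermartingale. Except with probability $e^{-\Lambda}$, the final value of $\Psi$ exceeds its initial value by at most $\Lambda/\theta=64\eta^3F$. The initial value is at most $\pm Z$. If the process does not halt, the final value is $(\pm1-\alpha)f^i_S(v)$. Using both signs, we obtain
\[
|f^i_S(v)-Z|\le\alpha f^i_S(v)+64\eta^3F.
\]
Together with \eqref{eq:tokens}, this implies first that $f^i_S(v)\le2F$, and then that $|f^i_S(v)-f^{i-1}_S(v)|\le\eta^2F$. Induction on $v$ in topological order shows that none of these processes halts.

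For $y_S(v)$, use $\phi=1-y_S^{i-1}$, start with a unit mass at $v$, take $F=1$, and process all of $T\setminus S$. The final mass lies on $S$, where $\phi=1$, or at $\bot$, where $\phi=0$. The same calculation gives error at most $\eta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocked}]
Run the walks of the system as it was at \textsc{Build}. Whenever a walk visits $v\in A$, remove it independently with probability $1-1/\inn(v)$. In this thinned process, mass $\tau\inn(v)$ visits each vertex $v$, and mass $\tau\out(v)\le2\tau$ leaves it. Each $v\in A$ removes mass more than $\eta\tau$.

Call a walk \emph{tainted} once it has left a vertex of $X$. The total tainted mass is at most $2\tau|X|$. Call $v\in A\setminus X$ \emph{intact} if at most an $\eta$ fraction of the mass that visits it is tainted. Every other vertex of $A\setminus X$ removes tainted mass at least $\eta^2\tau$. So at most $3|X|/\eta^2$ vertices of $A$ are not intact.

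An untainted path that ends outside $X$ has the same mass in the current system. From here on, all quantities refer to the current $H_{i-1}$. Every intact $v$ has $f_\emptyset(v)\ge(1-\eta)\tau$. Removals at different vertices are disjoint events. Applying the same thinning to the current system therefore gives
\begin{equation}\label{eq:intact}
\sigma(B)\ge(1-\eta)\eta\tau|B|\qquad\text{for every set $B$ of intact vertices.}
\end{equation}

Let $B_1=\{v:y_S(v)<1-\eta\}$ and $B_2=\{v:f_S(v)<(1-\eta)f_\emptyset(v)\}$. Conditioning on the first vertex of $B_1$ on a walk gives $\sigma(S)\ge\eta\sigma(B_1)$. Given a visit to $v$, the past and the future of a walk are independent. So conditioning on the last vertex of $B_2$ gives $\sigma(S)\ge\eta\sigma(B_2)$.

By \eqref{eq:intact}, at most $4\Gamma/\eta^2$ intact vertices lie in $B_1\cup B_2$. Every other intact vertex has $g_S(v)\ge(1-\eta)^3\tau$.
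\end{proof}

\section{Missing proofs from Section~\ref{sec:greedy}}
\label{app:greedy}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
By Lemma~\ref{lem:recourse}, a network update sends at most $D^{i-1}$ vertices to level $i$, and an exposure sends at most $kD^{i-1}\le D^h$. The total size of the batches since the last \textsc{Build}, and hence $|X|$, is at most
\begin{equation}\label{eq:X}
m_i+D^h\le2D^hm_i.
\end{equation}
Each mark and each batch vertex accounts for at most $D$ terminals. An unblocked level thus has at most $D^{h+2}m_i+3D^{h+1}m_i\le2D^{h+2}m_i$ terminals. Also, $H_0$ has at most $N\le m_0$ vertices and edges.

Since $m_{i-1}=bm_i$, all walks have length at most $bD^{O(h)}$. A step is sampled in time $O(\log n)$ from a balanced tree of edge weights. Each batch vertex therefore costs $b^{O(1)}D^{O(h)}$.

Building level $i$ and the levels above it takes time $m_i\,b^{O(1)}D^{O(h)}$. We charge this to the at least $m_i$ batch vertices that triggered it. The rebuilds caused by doubling $N$ are charged in the same way to the network updates. The $O(\Lambda\log n)$ thresholds are absorbed in the bound.
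\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
Suppose that $S$ is exposed, and apply Lemma~\ref{lem:accuracy} level by level. For every vertex $v$ of $H_i$ we get $|y_S^i(v)-y_S^0(v)|\le\delta$. If $\tau\le F$, the flows stay below $\OPT+\delta F\le F$, and so
\begin{equation}\label{eq:acc}
|f_S^i(v)-f_S^0(v)|\le\delta F,\qquad |g_S^i(v)-g_S^0(v)|\le2\delta F.
\end{equation}

Next, suppose that level $i$ is blocked, so that $|A|>D^{h+2}m_i$. By \eqref{eq:X} and Lemma~\ref{lem:blocked},
\begin{equation}\label{eq:half}
\sigma^{i-1}(S)\le\Lambda^2\tau\quad\Longrightarrow\quad g_S^{i-1}(v)\ge(1-3\eta)\tau\ \text{ for at least half of the }v\in A.
\end{equation}
Take a threshold $\tau\in[2\OPT,4\OPT]$. If one of its levels were blocked, then \eqref{eq:half} with $S=\emptyset$ would give a flow above $1.5\OPT$. This contradicts \eqref{eq:acc}. So \textsc{Eval} uses a threshold at most $F$, and the error bounds apply.
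\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
We omit the subscript $S$.

\emph{Running time.} Consider a stored walk of level $i\ge2$. Along each of its opened edges, $y^{i-1}$ rises by at least $\eta-4\delta\ge\eta/2$. After the first step, the values of $y^{i-1}$ on the walk form a martingale in $[0,1]$, because $S\subseteq T$. From any point on, its squared increments have expected sum at most one. So the expected number of further rises of size $\eta/2$ is at most $4\Lambda^2$, and the probability of $8\Lambda^2$ further rises is at most $1/2$. Applying this $2\Lambda$ times shows that the walk has at most $20\Lambda^3$ opened edges.

The system $H_h$ has $D^{O(h)}$ edges. Each threshold therefore opens at most $D^{O(h)}(20\Lambda^3)^h=D^{O(h)}$ edges. Each opened edge leads to $bD^{O(h)}$ calls to \textsc{Eval}. Lemma~\ref{lem:time} now gives the time bound.

\emph{Choice of threshold.} Let $o$ maximize $g^0$. We may assume that $g^0(o)\ge\eps\OPT/k$, since otherwise any answer is valid. Then $o\notin S$, and $f^0(o)\ge1$ because $o$ has unit mass. It suffices to show that some listed vertex $u$ satisfies
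\begin{equation}\label{eq:goal}
g^0(u)\ge g^0(o)-15h\eta\OPT.
\end{equation}
Indeed, selecting by $\hat g$ loses at most $4\delta F$ more, and $15h\eta\OPT+4\delta F\le\eps\OPT/k$.

Let $\tau$ be the largest threshold with $(1+8h\eta)\tau\le f^0(o)$. Then
\[
(1-10h\eta)f^0(o)\le\tau\le\OPT,\qquad F/\tau\le8k/\eps\le\Lambda,\qquad \delta F\le\eta\tau.
\]

\emph{Case 1: some level $i$ is blocked.} We have $\sigma^{i-1}(S)=\sum_{v\in S}f^{i-1}(v)\le kF\le\Lambda^2\tau$. By \eqref{eq:half}, one of the $2\Lambda$ sampled vertices has $g^{i-1}(u)\ge(1-3\eta)\tau$. By \eqref{eq:acc}, it has $g^0(u)\ge(1-5\eta)\tau\ge(1-15h\eta)f^0(o)$. This implies \eqref{eq:goal}.

\emph{Case 2: no level is blocked.} If $o$ is a vertex of $H_h$, it is listed. Otherwise let $j$ be the first level at which $o$ is not a terminal. Define
\[
r_i=(1+8(h-i)\eta)\tau,\qquad Y_i=y^0(o)-2i\eta,
\]
and put $x_{j-1}=x'_{j-1}=o$. For $i=j,\dots,h$ we find an edge $e_i=(x_i,x_i')$ of $H_i$ such that
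\begin{equation}\label{eq:chain}
x_i\notin S,\qquad f^i(x_i)\ge r_i,\qquad y^i(x_i')\ge Y_i.
\end{equation}
The stored walk of $e_j$ will visit $o$, and for $i>j$ the stored walk of $e_i$ will use $e_{i-1}$. Lemma~\ref{lem:accuracy} shows that \eqref{eq:chain} holds for $i=j-1$.

Suppose that \eqref{eq:chain} holds for $i-1$, with the choices determined by the levels below $i$. Condition on those levels and on the terminals $T$ of level $i$. Write $x=x_{i-1}$. Call $a\in T\setminus S$ \emph{heavy} if $f^{i-1}(a)\ge r_i+\eta\tau$. If $x\in T$, then $x$ is itself heavy. If $x\notin T$, then \eqref{eq:last}, Lemma~\ref{lem:load} and $\tau\le r_i+\eta\tau\le2\tau$ give
\[
r_i+8\eta\tau\le f^{i-1}(x)\le(1+3\eta)(r_i+\eta\tau)+F\sum_{a\text{ heavy}}\lambda(a,x)\le r_i+7\eta\tau+F\sum_{a\text{ heavy}}\lambda(a,x).
\]
In both cases, the expected number of stored walks that start at a heavy terminal and visit $x$ is at least $K_i\eta\tau/F\ge K_i\eta^2$.

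If $i>j$, such a walk next uses $e_{i-1}$ with probability $1/K_{i-1}$. If $i=j$, it is already at $x'_{i-1}$. Once the walk is at $x'_{i-1}$, the expected value of $y^{i-1}$ at its end is at least $Y_{i-1}$. Since $y^{i-1}\in[0,1]$, the end value is at least $Y_{i-1}-\eta$ with probability at least $\eta$.

The expected number of stored walks with all these properties is thus at least $\eta^3K_i/K_{i-1}=\Lambda^3$. The walks are independent, so one exists except with probability $e^{-\Lambda^3}$. Let $e_i$ be the first such walk. Since $\eta^2F\le\eta\tau$, Lemma~\ref{lem:accuracy} gives \eqref{eq:chain} for $i$.

If all of $e_h,\dots,e_j$ are opened, then $o$ is listed. Otherwise let $e_i$ be the highest one that is not opened. It is examined, its tail $x_i$ is listed, and $\hat y(x_i)>\hat y(x'_i)-\eta$. Hence
\[
y^0(x_i)\ge Y_i-\eta-3\delta\ge y^0(o)-4h\eta,\qquad f^0(x_i)\ge\tau-\delta F\ge(1-11h\eta)f^0(o).
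\]
Since $f^0(o)\le\OPT$ and $y^0(o)\le1$, these bounds give \eqref{eq:goal} for $u=x_i$.
\end{proof}

\section{Missing proofs from Section~\ref{sec:phase}}
\label{app:phase}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We obtain ratio $1-1/e-O(\eps)$, which suffices after rescaling $\eps$. Subscripts denote times. Note that $\OPT_t\ge k$.

\emph{Samples.} Put $J=C\eps^{-2}\log n$. For every power of two $G\in[k/2,2n]$, called a \emph{scale}, let $p=kJ/G\le2J$. At this scale, each inserted node receives a Poisson number of samples, with mean $p$.

Each sample draws the live incoming edges of each node independently, and redraws them whenever that node is updated. We generate these draws only when they are needed, and then remember them. A sample determines the RR set of its root at every time. This set has the correct law and does not depend on when the algorithm computes it.

Let $\cov_t(Y)$ count the RR sets of the scale that meet $Y$. It is Poisson with mean $p\sigma_t(Y)$. By the Chernoff bound and a union bound, with high probability,
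\begin{equation}\label{eq:cov}
|\cov_t(Y)/p-\sigma_t(Y)|\le\eps(\sigma_t(Y)+G)\qquad\text{for all $t$, all $G$ and all $|Y|\le k$.}
\end{equation}

In a reverse exploration, the number $\xi$ of live incoming edges of the next node satisfies $\E e^{z\xi}\le\exp((1-\gamma)(e^z-1))$ for $z\ge0$, conditional on the past. So the first $s$ explored nodes have at least $s$ live incoming edges with probability $e^{-\Omega(\gamma^2s)}$. With high probability, every RR set thus has $O(s)$ nodes and live edges, for some $s=O(\gamma^{-2}\log n)$. Balanced trees on the incoming edges generate each live edge in time $O(\log n)$. They store sums of weights for LT, and products of failure probabilities for IC. An RR set is therefore computed in time $O(s\log n)$.

\emph{Stability.} Let $X$ be the set of nodes updated between times $t$ and $t'$, in either order. Ignore absent seeds. Then for every $Y$,
\begin{equation}\label{eq:stable}
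\sigma_t(Y\cup X)\ge\sigma_{t'}(Y)-|X|.
\end{equation}
To see this, use the same live incoming edges at both times for the nodes outside $X$. On a live path from $Y$ at time $t'$, the part after the last node of $Y\cup X$ is also live at time $t$. So only absent nodes of $X$ can be lost. By submodularity, \eqref{eq:stable} implies $\OPT_{t'}\le(1+2|X|/k)\OPT_t$.

\emph{Algorithm.} Let $r=\max\{1,\lfloor\eps k\rfloor\}$. Every $r$ updates, bring one scale $G$ up to date and run $k-r+1$ greedy steps on its coverage function. Call the result $S$. Until the next run, output $S$ together with the at most $r-1$ nodes updated in the meantime. For the next run, use the largest power of two not exceeding $\max\{k,\cov(S)/p\}$. The first run has $\OPT=k$ and uses the largest power of two not exceeding $k$.

We claim that $\OPT/18\le G\le6\OPT$ at every run. If this holds at one run, then \eqref{eq:cov} and the greedy guarantee give $\sigma(S)\ge(1-1/e-O(\eps))\OPT$ and $\cov(S)/p\in[\OPT/3,2\OPT]$. The optimum changes by a factor of at most $3$ before the next run, so the claim follows by induction. Since $r-1\le\eps k$, inequality \eqref{eq:stable} gives the required ratio between runs.

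\emph{Running time.} Each scale keeps, for every node, a list of the stored RR sets that contain it. It also keeps a priority queue on the sizes of these lists. Suppose that a scale was last used at time $t'$, and let $X$ be the nodes updated since then. Only the RR sets that met $X$ at time $t'$, and those of new roots, need attention.

At time $t'$ we had $\OPT_{t'}\le18G$. Split $X$ into $\lceil|X|/k\rceil$ sets of size at most $k$. By \eqref{eq:cov}, only $O((|X|+k)J)$ old RR sets meet $X$. With high probability each new root has $O(J)$ samples. For a scale that was never used, all roots are new.

Greedy covers $O(kJ)$ RR sets in total, again by \eqref{eq:cov}. When it covers a set, we decrement the counts of its members, and we undo these changes at the end. A run therefore costs $O((|X|+k)Js\log n)$. We charge the term in $|X|$ to the corresponding updates, each of which is charged once per scale. We charge the term in $k$ to the last $r=\Omega(\eps k)$ updates. The amortized time is $O((\log n+\eps^{-1})Js\log n)=O(\eps^{-3}\gamma^{-2}\log^4n)$.
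\end{proof}

The lower bound starts from the following result, in the form used in \cite{peng}.

\begin{theorem}[\cite{arw,lijie,aagps}]\label{thm:gap}
Assume SETH and fix $\beta'>0$. For suitable $d=M^{o(1)}$ and $t=2^{(\log M)^{1-o(1)}}$, given two families $\mathcal A,\mathcal B$ of $M$ subsets of $[d]$, no algorithm running in time $O(M^{2-\beta'})$ distinguishes the following cases.

{\bf YES.} Some $A\in\mathcal A$ contains some $B\in\mathcal B$.

{\bf NO.} All $A\in\mathcal A$ and $B\in\mathcal B$ satisfy $|A\cap B|<|B|/t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Decreasing $t$ preserves the hardness, so take $t=\lceil4/(\alpha\gamma)\rceil$. An empty $B$ makes the instance trivial. After copying each element $t$ times, we may therefore assume that $|B|\ge t$ for all $B\in\mathcal B$. Write $\mathcal A=\{A_1,\dots,A_M\}$ and $R=dM+1$.

Create a node $a_i$ for each $A_i$. For each element $j\in[d]$, create a path $c_{j,M}\to\dots\to c_{j,1}$, and a node $s_j$ with edges to $R$ private leaves. All these edges have probability one. For each $j\in A_i$, add the edge $a_i\to c_{j,i}$ with probability $\gamma$.

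For each $B\in\mathcal B$ in turn, insert the edges $c_{j,1}\to s_j$ for $j\in B$ with probability one, read the seed, and delete these edges. Answer YES if the seed is ever a node $a_i$ with $|A_i\cap B|\ge|B|/t$. The network is always acyclic, with in-weights at most $1+\gamma$. The numbers of nodes and updates are $M^{1+o(1)}$.

{\bf Soundness.} In a NO instance, no seed passes the test.

{\bf Completeness.} Suppose that $B\subseteq A_i$. While the edges for $B$ are present, $\sigma(\{a_i\})\ge\gamma R|B|$. The returned seed thus has spread at least $\alpha\gamma R|B|\ge4R|B|/t$. A node that is not one of the $a_{i'}$ has spread at most $M+1+R\le2R|B|/t$. A node $a_{i'}$ that fails the test has spread at most $1+dM+(R+1)|B|/t\le3R|B|/t$. So the returned seed passes the test.

Amortized time $O(n^{1-\beta})$ would therefore decide the instance in time $M^{2-\beta+o(1)}$, contrary to Theorem~\ref{thm:gap}.
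\end{proof}

\end{document}
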